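\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,geometry,esint}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\cN}{\mathcal N}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\ff}{\mathfrak f}
\newcommand{\hh}{\mathfrak h}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\osc}{osc}

\title[Blow-up and Harnack inequality for log-determinants]{Blow-up profiles and an optimal Harnack inequality for the log-determinant equation in dimension four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the quasilinear fourth order equation satisfied by the critical metrics of the log-determinant functionals $\gamma_1I+\gamma_2II+\gamma_3III$ on a four-manifold, in the whole range $\gamma_2\gamma_3>0$. We prove a three spheres inequality for supersolutions, which replaces the maximum principle. It is used to show that blowing-up solutions on a closed manifold consist, up to a bounded error, of spherical bubbles of comparable heights at distinct points. Critical metrics therefore exist in every non-resonant conformal class, which was known for $\gamma_2/\gamma_3\ge6$. We also prove the optimal Harnack inequality $\max_Kw+\inf_\Omega w\le C$ for all local solutions, with no condition on the volume, the boundary values or the scalar curvature.
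\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega$ be an open subset of a Riemannian four-manifold $(M,g)$. The subject of this paper is the equation
\begin{equation}\label{eq}
\cN_g(w)+V=h\,e^{4w}\quad\hbox{in }\Omega,
\end{equation}
where, for a parameter $\tau>0$,
\[
\cN_g(w)=\Delta^2w+\tau\Delta S-2\tau\dv(S\nabla w)-\dv(B\nabla w),\qquad S=\Delta w+|\nabla w|^2 .
\]
Here $B=2(1-\tau)Jg-4A$, where $J$ is one sixth of the scalar curvature and $A=\frac12({\rm Ric}-Jg)$ is the Schouten tensor. Solutions are taken in $W^{4,p}_{loc}$ for all $p<\infty$. For a fixed $\Lambda\ge1$ we assume
\begin{equation}\label{hyp}
|V|\le\Lambda,\qquad \Lambda^{-1}\le h\le\Lambda,\qquad |h(x)-h(y)|\le\frac{\Lambda}{|\log d(x,y)|}\ \hbox{ if }d(x,y)\le\tfrac12 .
\end{equation}

The equation comes from spectral geometry. Branson and {\O}rsted \cite{BO} extended Polyakov's formula to dimension four: along a conformal class, the logarithm of the determinant of a conformally covariant operator is a combination $\gamma_1I+\gamma_2II+\gamma_3III$ of three universal functionals. Its critical metrics are those with constant
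\[
U=Q-\tau\Delta J+\gamma|{\rm Weyl}|^2,\qquad \tau=12\gamma_3/\gamma_2,\quad\gamma=2\gamma_1/\gamma_2,
\]
where $Q=-\Delta J+2J^2-2|A|^2$. The transformation law of this curvature is
\begin{equation}\label{law}
\cN_g(w)+U_g=e^{4w}\,U_{e^{2w}g}.
\end{equation}
The conformal Laplacian has $\tau=2$ and the square of the Dirac operator has $\tau=7/11$. The condition $\tau>0$, that is $\gamma_2\gamma_3>0$, is the one under which Chang and Yang \cite{CY} found extremal metrics when $\int_MU<16\pi^2$.

Compactness fails because of the invariance under dilations. If $\cN_0$ denotes the Euclidean operator, the \emph{bubbles}
\begin{equation}\label{bubble}
W(x)=\log\frac{2\mu}{\mu^2+|x-x_0|^2}-\frac14\log\frac\lambda6,\qquad \mu>0,\ x_0\in\R^4,
\end{equation}
solve $\cN_0(W)=\lambda e^{4W}$ for $\lambda>0$, and they have mass $\lambda\int e^{4W}=16\pi^2$.

\subsection{Second order results}
For the planar equation $-\Delta u=he^u$, the concentration and quantization of the mass were established by Brezis--Merle \cite{BM} and Li--Shafrir \cite{LS}. Two pointwise estimates complete the picture. The first is the inequality $\sup_Ku+\inf_\Omega u\le C$ of Shafrir \cite{Sh}, Brezis--Li--Shafrir \cite{BLS} and Chen--Lin \cite{CL}. The second is the theorem of Y.Y.~Li \cite{Li}: a blowing-up solution with bounded boundary oscillation differs from a bubble by a bounded amount.

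Esposito and Lucia \cite{EL} recently extended Li's theorem to the equation $-\Delta_nu=he^u$ in $\R^n$. They also proved the optimal $\sup+\inf$ inequality under bounds on the mass and on the boundary oscillation. One of their motivations is that this equation is a simplified model for bubbling in \eqref{eq}. Their proofs use the comparison principle, and they do not carry over to an operator of order four. Here we obtain both estimates for \eqref{eq} itself.

\subsection{Blow-up results for the fourth order problem}
When $\tau=0$, \eqref{eq} is the semilinear $Q$-curvature equation. On closed manifolds, Green's formula for the Paneitz operator leads to quantization \cite{DR,Ma}, to pointwise profiles \cite{WZ} and to existence \cite{DM}. Local solutions can blow up in a much less rigid way \cite{ARS}.

For $\tau>0$ there is neither a Green formula nor a maximum principle. Esposito and Malchiodi \cite{EM} proved that, on a closed manifold, the measures $he^{4w}$ of a blowing-up sequence converge to a sum of Dirac masses of weight $16\pi^2$, and they deduced the existence of critical metrics. They assume $\tau\le2$, that is $\gamma_2/\gamma_3\ge6$, and their a priori estimates need $\tau<8$. The latter restriction reflects a real change in the operator. For $\tau\ge8$ there are exponents $\alpha\in(1,2)$ for which $-\alpha\log|x|$ solves $\cN_0(w)=0$ in the sense of distributions on all of $\R^4$.

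Our first result is a pointwise description of blow-up for every $\tau>0$.

\begin{thm}\label{T1}
Let $\tau>0$, let $\Omega\Subset M$ be connected and let $K\subset\Omega$ be compact. Let $w_k$ solve \eqref{eq} with $V_k,h_k$ satisfying \eqref{hyp}, and assume
\begin{equation}\label{hyp1}
\|\nabla h_k\|_\infty+\int_\Omega e^{4w_k}+\osc_{\Omega\setminus K}w_k\le C .
\end{equation}
Then, along a subsequence, one of the following holds.
\begin{enumerate}
\item[(i)] $w_k$ is bounded above and $\nabla w_k$ is bounded in $C^2_{loc}(\Omega)$.
\item[(ii)] $\mu_k:=e^{-\sup_\Omega w_k}\to0$, and there are points $x_k^1,\dots,x_k^N$ with distinct limits $p_1,\dots,p_N\in\Omega$ such that
\begin{equation}\label{profile}
w_k(x)=\log\frac{\mu_k}{\mu_k^2+\min_id(x,x_k^i)^2}+O(1)
\end{equation}
locally uniformly in $\Omega$. Moreover $h_ke^{4w_k}\rightharpoonup16\pi^2\sum_i\delta_{p_i}$.
\end{enumerate}
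\end{thm}

The case $\Omega=K=M$ of a closed manifold is included. There the last two bounds in \eqref{hyp1} are automatic, and (ii) forces $\int_MV_k\to16\pi^2N$. This has the following geometric consequence.

\begin{thm}\label{T2}
Let $(M,g)$ be closed and connected and let $\gamma_2\gamma_3>0$. If the conformal invariant $\int_MU_g$ is not a positive integer multiple of $16\pi^2$, then the conformal class of $g$ contains a critical metric of $\gamma_1I+\gamma_2II+\gamma_3III$.
\end{thm}

For $\tau\le2$, Theorem \ref{T2} and the convergence of the measures on closed manifolds are due to \cite{EM}. We are not aware of an earlier estimate like \eqref{profile} for any $\tau>0$.

\subsection{Optimal $\sup+\inf$ inequality}
The next theorem assumes nothing about the solution.

\begin{thm}\label{T3}
Let $\tau>0$ and let $K\subset\Omega$ be compact. There is $C=C(g,\tau,\Lambda,K,\Omega)$ such that every solution of \eqref{eq}--\eqref{hyp} satisfies
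\[
\max_Kw+\inf_\Omega w\le C .
\]
\end{thm}

For the bubbles \eqref{bubble} with $x_0=0$ we have $W(0)+\alpha\inf_{B_1}W=(1-\alpha)|\log\mu|+O(1)$ as $\mu\to0$. The coefficient of the infimum therefore cannot be lowered.

The proofs rest on one observation. Put $\theta=\tau/(1+\tau)$. The operator is monotone when it is tested against $-e^{-\theta(w-w_*)}$, for every $\tau>0$ and for a large family of functions $w_*=-\alpha\log|x|$. Consequently the spherical averages of $e^{-\theta w}$ satisfy a three spheres inequality, with an error that does not depend on the ratio of the radii (Proposition \ref{three}). They behave like the minimum on spheres of a superharmonic function in the plane. This yields a regularity criterion and a Liouville theorem with no volume assumption (Theorem \ref{liouville}). Test functions of the form $\psi(w)$ were used in \cite{EM}, where $\psi'$ varies slowly and $\tau<8$ is needed.

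Our method says nothing about $\gamma_2\gamma_3<0$, which includes the determinant of the Paneitz operator \cite{GM1}. It also leaves open the existence problem in the resonant case.

\section{A priori estimates for supersolutions}

Throughout, $\kappa=1+\tau$ and $\theta=\tau/\kappa$. Constants depend on $g$ only through bounds for its coefficients and their derivatives in local charts. They are therefore uniform when a small ball is dilated to unit size.

\subsection{A weighted identity}
Given a smooth function $w_*$, we put
\[
\phi=w-w_*,\quad z=e^{-\theta\phi/2},\quad \Delta_*=\Delta+2\nabla w_*\cdot\nabla,\quad a=\Delta_*\phi,\quad b=|\nabla\phi|^2 .
\]
The tensor $B$ of the metric $e^{2w_*}g$ is
\begin{equation}\label{Bstar}
B_*=B+4\nabla^2w_*+2(\tau-1)\Delta w_*\,g+2\tau|\nabla w_*|^2g-4\,dw_*\otimes dw_* .
\end{equation}

\begin{lm}\label{ident}
Let $q=\kappa(a+\theta b)^2+2\theta b^2$. For every smooth $\chi$ with compact support,
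\begin{multline}\label{id}
\int\chi z^2\Big[q+B_*(\nabla\phi,\nabla\phi)+\frac{\cN_g(w)-\cN_g(w_*)}\theta\Big]\\
=\int z^2\Big[2b\,\nabla\phi\cdot\nabla\chi+\frac{\kappa a+\tau b}\theta\,\Delta_*\chi+\frac1\theta B_*(\nabla\phi,\nabla\chi)\Big].
\end{multline}
Moreover, with $\nu=\max\{\frac89,1-\frac\tau8\}$ and some $c>0$,
\begin{equation}\label{qlow}
z^2q\ge\frac{4\nu}{\theta^2}(\Delta_*z)^2+c\,z^2(a^2+b^2).
\end{equation}
\end{lm}

\begin{proof}
By \eqref{law}, $\cN_g(w)-\cN_g(w_*)=e^{4w_*}\cN_{e^{2w_*}g}(\phi)$. Hence
\[
\int(\cN_g(w)-\cN_g(w_*))\varphi=\int(\kappa a+\tau b)\Delta_*\varphi+2\tau(a+b)\nabla\phi\cdot\nabla\varphi+B_*(\nabla\phi,\nabla\varphi).
\]
Taking $\varphi=-\chi z^2/\theta$ gives \eqref{id}, because $(\kappa a+\tau b)(a-\theta b)+2\tau(a+b)b=q$.

In terms of $a'=a-\frac\theta2b=-2\Delta_*z/(\theta z)$ we have $q=\kappa a'^2+3\tau a'b+\frac\theta4(9\tau+8)b^2$. The form $q-\nu a'^2$ is positive definite exactly when $\nu<1-\tau/(9\tau+8)$, and our $\nu$ satisfies this.
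\end{proof}

With $w_*=0$, $\chi=\eta^4$ and $0\le\eta\le1$, Young's inequality gives the Caccioppoli estimate
\begin{equation}\label{cacc}
\int\eta^4e^{-\theta w}\big((\Delta w)^2+|\nabla w|^4\big)\le C\int_{{\rm supp}\,\eta}e^{-\theta w}\big(|\nabla\eta|^4+(\Delta\eta)^2+|B|^2+\cN_g(w)^-\big).
\end{equation}

\begin{lm}\label{basic}
{\rm(a)} If $|\nabla w|+|\cN_g(w)|\le C$ in $B_2$, then $w-w(0)$ is bounded in $W^{4,p}(B_1)$ for every $p<\infty$.

{\rm(b)} If $\cN_0(W)\ge0$ in $\R^4$ and $\sup_{R\ge1}\fint_{B_{2R}\setminus B_R}e^{-\theta W}<\infty$, then $W$ is constant.
\end{lm}

\begin{proof}
(a) By \eqref{cacc}, $Z=\kappa\Delta w+\tau|\nabla w|^2$ is bounded in $L^2_{loc}$. It solves
\[
\Delta Z=\cN_g(w)+\dv\big(2\theta(Z+|\nabla w|^2)\nabla w+B\nabla w\big),
\]
so linear theory bounds it in $W^{1,p}_{loc}$. Since $\kappa\Delta w=Z-\tau|\nabla w|^2$, we bound in turn $w$ in $W^{2,p}_{loc}$ and $W^{3,p}_{loc}$, then $Z$ in $W^{2,p}_{loc}$, and then $w$ in $W^{4,p}_{loc}$.

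(b) In \eqref{cacc} take $\eta=\eta_0(T^{-1}\log|x|)$, where $\eta_0=1$ on $(-\infty,1]$ and $\eta_0=0$ on $[2,\infty)$. The right-hand side is $O(1/T)$.
\end{proof}

\subsection{A three spheres inequality}
Fix a point and take normal coordinates $x$ around it. With $t=\log|x|$, a punctured ball becomes part of the cylinder $\cC=\R\times S^3$. We write $\av\cdot$ for the average over $S^3$, and we set
\[
u=w+t,\qquad e^{-\theta m(t)}=\int_{t-1}^{t+1}\av{e^{-\theta u}},\qquad m_v(t)=m(t)-vt .
\]
We call $m$ the \emph{profile} of $w$ at that point. The metric $\bar g=e^{-2t}g$ differs from the product metric by $O(e^{2t})$, together with all its derivatives. The operator $\cN_\cC$ of the product metric vanishes on the \emph{cones} $u=vt$, and
\begin{equation}\label{cyl}
\cN_{\bar g}(u)=e^{4t}\cN_g(w)+\cN_{\bar g}(t)=e^{4t}\cN_g(w)+O(e^{2t}).
\end{equation}
The slope $v=1$ corresponds to a constant $w$, and $v=-1$ to the tail of a bubble. We put $F(v)=4v+2\tau v(v^2-1)$, and we call $v$ \emph{admissible} if
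\[
\tau(1-v^2)\le1 .
\]
The admissible slopes form a neighbourhood of $\{|v|\ge1\}$, and all slopes are admissible if $\tau\le1$. One checks that $F'(v)\ge2$ for admissible $v$.

\begin{pro}\label{three}
For every $v_0$ there are $t_0<0$ and $C_0$ with the following property. Let $\cN_g(w)\ge-\Lambda$ in $\{t_1-1<t<t_2+1\}$, where $t_2\le t_0$. Let $v$ be admissible with $|v|\le v_0$, and let $z=e^{-\theta(u-vt)/2}$. Then for $t_1\le s\le t_2$
\begin{equation}\label{min}
m_v(s)\ge\min\{m_v(t_1),m_v(t_2)\}-C_0 .
\end{equation}
If moreover $D=\dist(s,\{t_1,t_2\})\ge1$, then
\begin{equation}\label{energy}
\int_{s-1}^{s+1}\av{|\nabla z|^2}\le\frac{C_0}D\max_{i=1,2}e^{-\theta m_v(t_i)} .
\end{equation}
If $g$ is Euclidean and $\cN_0(w)\ge0$, there is no restriction on $t_2$.
\end{pro}

\begin{proof}
We apply \eqref{id} to $\bar g$ and $u$, with $w_*=vt$ and $\chi=\chi(t)\ge0$. Let $y(t)=\av{z^2}$ and $\cG=|\nabla^2\phi|^2+b+b^2$. By \eqref{cyl}, $\cN_{\bar g}(u)-\cN_{\bar g}(vt)\ge-Ce^{2t}$. We drop this term and replace $\bar g$ by the product metric in the others. This costs at most $CR_1$, where
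\[
R_1=\int e^{2t}\av{z^2\big[\chi(1+\cG)+|\chi'|b^{3/2}+(|\chi'|+|\chi''|)\cG^{1/2}\big]}\,dt .
\]
In the Euclidean case this error is absent. We also put
\[
R_2=\int\av{z^2\big[|\chi'|b^{3/2}+(|\chi'|+|\chi''|)b\big]}\,dt .
\]

For the product metric, $\Delta_*=\Delta+2v\partial_t$ and $B_*=(v^2-1)(2\tau g_\cC-4dt^2)$. Denote by $\nabla_S$ and $\Delta_S$ the operators on $S^3$. Integration by parts gives
\[
\int\chi\av{(\Delta_*z)^2}=\int\chi\av{z_{tt}^2+2|\nabla_Sz_t|^2+(\Delta_Sz)^2+4v^2z_t^2}+O(R_2).
\]
Recall that $\av{(\Delta_Sz)^2}\ge3\av{|\nabla_Sz|^2}$ and $\av{(\Delta_Sz)^2}\ge\av{|\nabla^2_Sz|^2}$. In the sum $\nu(\Delta_*z)^2+B_*(\nabla z,\nabla z)$, the terms $z_t^2$ and $|\nabla_Sz|^2$ thus receive the coefficients
\[
4\nu+(v^2-1)(4\nu-4+2\tau)\qquad\hbox{and}\qquad3\nu+2\tau(v^2-1).
\]
Since $0<4\nu-4+2\tau\le2\tau$ and $v$ is admissible, both are at least $3\nu-2\ge\frac23$. By \eqref{qlow}, the left-hand side of \eqref{id} therefore controls $\int\chi\av{z^2\cG}$, up to $R_1$ and $R_2$.

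On the right-hand side we use $z^2a=-\theta^{-1}\Delta_*z^2+\theta z^2b$ and $z^2\phi_t=-\theta^{-1}(z^2)_t$. Up to $O(R_2)$ it equals
\[
-\theta^{-2}\int\big[\kappa(y''+2vy')(\chi''+2v\chi')+(v^2-1)(2\tau-4)y'\chi'\big].
\]
Since $4\kappa v^2+(v^2-1)(2\tau-4)=F'(v)$, we arrive at
\begin{equation}\label{convex}
c\int\chi\av{z^2\cG}\le\theta^{-2}\int y\,\big(F'(v)\chi''-\kappa\chi''''\big)+C(R_1+R_2).
\end{equation}

We now choose $\chi$. Let $\epsilon=\kappa^{-1/2}$ and
\[
\varrho(t)=\frac1{\cosh\epsilon(t-s)}+e^{\epsilon(t-t_2)},
\]
so that $\kappa\varrho''\le\varrho$. Let $\chi_0$ solve $-\chi_0''=\varrho$ on $[t_1-1,t_2+1]$, with value $L\ge1$ at both ends. Then $|\chi_0'|+|\chi_0''|\le C$ and $\chi_0\ge L$. Also $\chi_0\ge cD$ on $[s-1,s+1]$. Take $\chi=\eta^4\chi_0$, where $\eta$ is a cut-off equal to $1$ on $[t_1,t_2]$ and supported in $(t_1-1,t_2+1)$.

On $[t_1,t_2]$ we have
\[
F'(v)\chi''-\kappa\chi''''\le-\varrho,\qquad|\chi'|+|\chi''|\le C\chi/L,\qquad e^{2t}\chi\le C_Le^{2t_0}\varrho .
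\]
We choose $L$ large and then $t_0$ very negative. The contribution of $[t_1,t_2]$ to $R_1+R_2$ is then absorbed by $\int\chi\av{z^2\cG}$ and $\int\varrho y$.

On the union $I$ of the two remaining unit intervals we have $|\chi'|\le C\eta^3$, $|\chi''|\le C\eta^2$ and $\chi\ge\eta^4$. There Young's inequality leaves only $C\int_Iy$. Hence
\[
\int_{t_1}^{t_2}\varrho y+\int_{t_1}^{t_2}\chi_0\av{z^2\cG}\le C\int_Iy .
\]
Both claims follow, because $\int_{t-1}^{t+1}y$ is comparable to $e^{-\theta m_v(t)}$.
\end{proof}

\begin{cor}\label{prop}
In the setting of Proposition \ref{three}, let $t'<t''$ lie in $[t_1,t_2]$.
\begin{enumerate}
\item[(a)] If $m_v(t'')>m_v(t')+C_0$, then $m_v(t)\ge m_v(s)-2C_0$ for $t_1\le s\le t\le t'$.
\item[(b)] If $m_v(t')>m_v(t'')+C_0$, then $m_v(t)\ge m_v(s)-2C_0$ for $t''\le t\le s\le t_2$.
\end{enumerate}
\end{cor}

\begin{proof}
In case (a), \eqref{min} on $[s,t'']$ gives $m_v(t')\ge m_v(s)-C_0$. Then use \eqref{min} on $[s,t']$. Case (b) is symmetric.
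\end{proof}

\subsection{Order of vanishing}
With a large parameter, \eqref{id} becomes a Carleman estimate. We use it as in the classical proof of strong unique continuation \cite{Ar}.

\begin{pro}\label{ucp}
Let $\cN_g(w_k)\ge-\Lambda$ in a connected open set, and suppose that $e^{-\theta(w_k-c_k)}\to\Phi$ in $L^1_{loc}$ for some constants $c_k$. If $\int_{B_r(x_0)}\Phi=O(r^N)$ for every $N$ at some point $x_0$, then $\Phi\equiv0$.
\end{pro}

\begin{proof}
We work with $\bar g$ around $x_0$. Take $w_*=t+\alpha\omega$, where $\omega=e^t-t$ and $\alpha$ is large, and let $v=w_*'$. Then
\[
\cN_\cC(w_*)=\kappa v'''-F'(v)v'=-\alpha e^t(F'(v)-\kappa),
\]
while $\cN_{\bar g}(w_*)-\cN_\cC(w_*)=O(\alpha^3e^{2t})$. So there is $t_1<0$, independent of $\alpha$, such that for $t\le t_1$
\[
\cN_{\bar g}(u_k)-\cN_{\bar g}(w_*)\ge c\alpha^3e^t,\qquad|\nabla w_*|\ge\alpha/2 .
\]
Expanding the square and integrating the mixed term by parts,
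\[
\int\chi(\Delta_*z)^2\ge4\int\chi(\nabla w_*\cdot\nabla z)^2-C\alpha\int(\chi+|\nabla\chi|)|\nabla z|^2 .
\]
By \eqref{Bstar},
\[
4\nu(\nabla w_*\cdot\nabla z)^2+B_*(\nabla z,\nabla z)\ge\big((4\nu-4+2\tau)|\nabla w_*|^2-C\alpha\big)|\nabla z|^2\ge c\alpha^2|\nabla z|^2 .
\]
Let $\chi=\eta^4$, with $\eta=\eta(t)$ a cut-off whose derivatives are bounded. The terms containing derivatives of $\chi$ are absorbed by $\chi z^2(a^2+b^2)$, up to $C\alpha^4z^2$. Letting $k\to\infty$ we obtain, with integrals on the cylinder,
\[
\int\eta^4e^te^{\theta\alpha\omega}\Phi\le C\alpha\int_{\{\eta'\ne0\}}e^{\theta\alpha\omega}\Phi .
\]
Place one transition of $\eta$ in $[t_1-1,t_1]$ and send the other to $-\infty$, where by assumption it does not contribute. Since $\omega$ is decreasing, letting $\alpha\to\infty$ shows that $\Phi=0$ for $t<t_1-1$. The number $t_1$ is locally uniform in $x_0$. The points of vanishing of infinite order thus form an open and closed set.
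\end{proof}

\subsection{Blow-up sequences}
In this subsection $w_k$ solves \eqref{eq} for metrics $g_k$ that converge smoothly. We assume \eqref{hyp}, but we also allow $h_k\equiv0$. Put
\[
\Theta_k=|\nabla w_k|+h_k^{1/4}e^{w_k}.
\]
A convergent sequence of points $x_k$ is a \emph{blow-up sequence} if $\mu_k=1/\Theta_k(x_k)\to0$ and $\Theta_k\le2/\mu_k$ on $B_{R_k\mu_k}(x_k)$ for some $R_k\to\infty$. We write $s_k=\log\mu_k$.

Such sequences exist wherever $\Theta_k$ is not locally bounded. Indeed, suppose that $\delta_k\to0$ and $\delta_k\Theta_k(\bar x_k)\to\infty$. The maximum points $x_k$ of $(\delta_k-d(\cdot,\bar x_k))\Theta_k$ then form a blow-up sequence, and $\Theta_k(x_k)\ge\Theta_k(\bar x_k)$.

By Lemma \ref{basic}(a), along a subsequence,
\[
w_k(\exp_{x_k}\mu_ky)-w_k(x_k)\to W(y)\quad\hbox{in }C^3_{loc}(\R^4),\qquad\cN_0(W)=\lambda e^{4W},
\]
where $\lambda=\lim h_k(x_k)\mu_k^4e^{4w_k(x_k)}$. Since $|\nabla W(0)|+\lambda^{1/4}=1$, the limit $W$ is not constant.

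\begin{pro}\label{reg}
Suppose that $e^{-\theta(w_k-c_k)}\to\Phi$ in $L^1$ near $x_0$.
\begin{enumerate}
\item[(a)] If $\Phi$ does not vanish to infinite order at $x_0$, then for every blow-up sequence $x_k\to x_0$ the integral $\int_{B_R}e^{-\theta W}$ grows at most polynomially in $R$.
\item[(b)] If $\Phi$ is continuous and positive near $x_0$, then $\Theta_k$ is bounded near $x_0$.
\end{enumerate}
\end{pro}

\begin{proof}
Let $x_k\to x_0$ be a blow-up sequence. Let $m^k$ be the profile of $w_k-c_k$ at $x_k$, and $m^W$ that of $W$ at $0$. For fixed $t$, $m^k(t)$ tends to the profile $m^\infty(t)\in(-\infty,\infty]$ of $-\theta^{-1}\log\Phi$ at $x_0$.

Suppose that $v$ is admissible and $\liminf_{t\to-\infty}m_v^\infty(t)=-\infty$. Then there are fixed $t'<t''\le t_0$ with $m_v^k(t'')>m_v^k(t')+C_0$ for large $k$. Corollary \ref{prop}(a) with $s=s_k$ gives in the limit
\begin{equation}\label{slope}
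m^W(t)\ge m^W(0)+vt-2C_0\qquad(t\ge0).
\end{equation}

In case (a) this applies to some $v\le-1$, which proves the claim. In case (b) we have $m^\infty(t)=t+O(1)$, so it applies to all $v<1$ close to $1$, with the same $C_0$. Hence \eqref{slope} holds for $v=1$, and $W$ is constant by Lemma \ref{basic}(b). So in case (b) there is no blow-up sequence.
\end{proof}

\begin{cor}\label{cone}
Let $v$ be admissible. Let $t_k^-<t_k<t_k^+$ with $|t_k^\pm-t_k|\to\infty$, and assume that Proposition \ref{three} applies on $[t_k^-,t_k^+]$. If the profiles of $w_k$ satisfy $m_v(t_k^\pm)\ge m_v(t_k)-C$, then $\nabla(u_k-vt)\to0$ in $C^2([t_k-1,t_k+1]\times S^3)$.
\end{cor}

\begin{proof}
Dilate by the factor $e^{-t_k}$. By \eqref{energy} and Poincar\'e's inequality, a multiple of $z_k$ converges to $1$ in $L^2$ on $[t_k-3,t_k+3]\times S^3$. So Proposition \ref{reg}(b) applies on an annulus, with $\Phi=|x|^{\theta(1-v)}$. Lemma \ref{basic}(a) then gives convergence in $C^3$.
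\end{proof}

\section{Neck estimates}

For a function $u$ on the product cylinder, let
\[
\Sigma=\Delta u+|\nabla u|^2-1,\quad Z=\Delta u+\tau\Sigma,\quad\mathcal L=\tfrac12\big((\Delta u)^2+4u_t^2+\tau\Sigma^2\big).
\]
Then $\cN_\cC$ is the Euler--Lagrange operator of $\mathcal L$. We define the flux and the Pohozaev quantity by
\[
\ff(t)=\av{(4+2\tau\Sigma)u_t-Z_t},\qquad\hh(t)=\av{(4+2\tau\Sigma)u_t^2+Zu_{tt}-Z_tu_t-\mathcal L}.
\]
Testing the equation $\cN_\cC(u)=f$ with $\chi(t)$ and with $\chi(t)u_t$ gives
\begin{equation}\label{cons}
\ff'=-\av f,\qquad\hh'=-\av{fu_t}.
\end{equation}
On the cone $u=vt$ we have $\ff=F(v)$ and
\[
\hh=H(v):=2+(v^2-1)\big(2+\tfrac\tau2(3v^2+1)\big).
\]
Thus $H(v)=2$ only for $v=\pm1$, and $F(\pm1)=\pm4$. If $w$ is $C^3$ at the origin, then $\ff\to4$ and $\hh\to2$ as $t\to-\infty$.

\begin{lm}\label{neck}
There is $\epsilon_0=\epsilon_0(\tau)\in(0,\frac12)$ with the following property. Let $\cN_\cC(u)=f$ on $[t_1,t_2]\times S^3$, and let $\phi=u+t$. Assume $\|\nabla\phi\|_{C^2}\le\epsilon_0$ and
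\[
\int_{t_1}^{t_2}\Big[\big(1+\dist(t,\{t_1,t_2\})\big)\av{|f|}+|\hh-2|\Big]dt\le C_1 .
\]
Then $\osc\phi$ and $\mathcal I=\int_{t_1}^{t_2}\av{|D\phi|^2}$ are bounded in terms of $\tau$ and $C_1$, where $|D\phi|^2=|\nabla\phi|^2+|\nabla^2\phi|^2$.
\end{lm}

\begin{proof}
Let $T=t_2-t_1$ and $\bar\phi=\av\phi$, and let $\sigma$ be the value of $\ff+4$ at the midpoint. Then $|\sigma|\le C\epsilon_0$, and $\int|\ff+4-\sigma|\le C_1$ by \eqref{cons}.

Multiply the equation by $\phi$, integrate by parts, and write $\phi=\bar\phi+(\phi-\bar\phi)$. The boundary terms containing $\bar\phi$ cancel against those from $\int\av f\bar\phi=-\int\ff'\bar\phi$, and the other boundary terms are bounded. With $X=\Delta\phi-2\phi_t$ and $b=|\nabla\phi|^2$ we get
\[
\int\av{(\Delta\phi)^2+4\phi_t^2+\tau(X+b)(X+2b)}=\int(\ff+4)\bar\phi'+\int\av{f(\phi-\bar\phi)}+O(1).
\]
As in the proof of Proposition \ref{three}, the first two terms on the left control $c\,\mathcal I-C$. The third is at least $-\tau b^2/4$. For small $\epsilon_0$ it follows that
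\begin{equation}\label{I}
\mathcal I\le C\sigma^2T+C .
\end{equation}

Expanding the definitions of $\ff$ and $\hh$ around $u=-t$, we find
\begin{align}
(\hh-2)+(\ff+4)&=-\av{Z\phi_t}'+O(\av{|D\phi|^2}),\label{e1}\\
\ff+4&=4\kappa\bar\phi'-\big(2\tau\bar\phi'+\av Z\big)'+O(\av{|D\phi|^2}).\label{e2}
\end{align}
Integrating \eqref{e1} and using \eqref{I} gives $|\sigma|T\le C+C\sigma^2T$. For small $\epsilon_0$ we deduce $|\sigma|T\le C$ and $\mathcal I\le C$. Integrating \eqref{e2} from $t_1$ to $t$ then bounds $\bar\phi(t)-\bar\phi(t_1)$.
\end{proof}

We return to the manifold. Suppose that $w$ solves \eqref{eq} and that $|x|\Theta\le C$ in $B_{2r}$, in normal coordinates. Lemma \ref{basic}(a) on dyadic annuli, together with \eqref{cyl}, gives
\begin{equation}\label{R}
\cN_\cC(u)=he^{4u}+\mathcal R,\qquad\int_{t-1}^t\av{|\mathcal R|}\le Ce^{2t}\quad(t\le\log r).
\end{equation}

We call a blow-up sequence \emph{standard} if its limit is a bubble. In that case $\lambda>0$, so $w_k(x_k)=-s_k+O(1)$. The translates $u_k(s_k+\cdot)$ converge in $C^3_{loc}$ to a function $u_\infty=-|t|+O(1)$. We fix $L$ such that $\|\nabla(u_\infty+t)\|_{C^2}\le\epsilon_0/2$ for $t\ge L$.

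\begin{pro}\label{neckk}
Let $x_k$ be a standard blow-up sequence and assume \eqref{hyp}. Suppose that $\|\nabla(u_k+t)\|_{C^2}\le\epsilon_0$ on $[s_k+L,T_k]\times S^3$, where $T_k\le t_0$. Then for large $k$
\[
|u_k+t-s_k|\le C\quad\hbox{on }[s_k+L,T_k]\times S^3,
\]
where $C$ does not depend on the numbers $T_k$.
\end{pro}

\begin{proof}
Since $\partial_tu_k\le-\frac12$ on the neck, we have $e^{4u_k}\le Ce^{-2|t-s_k|}$ for all $t\le T_k$. In particular \eqref{R} holds for $t\le T_k-1$.

Write $h_k=h_k(x_k)+(h_k-h_k(x_k))$ in \eqref{cons} and integrate from $-\infty$. By \eqref{hyp}, for $s_k\le t\le T_k-1$,
\[
|\hh(t)-2|\le C\Big(e^{-2(t-s_k)}+e^{2t}+\int_{-\infty}^{t_0}\frac{e^{-2|s-s_k|}}{|s|}\,ds\Big).
\]
The last integral is $O(1/|s_k|)$, and the neck has length at most $|s_k|$. So Lemma \ref{neck} applies on $[s_k+L,T_k-1]$. Finally, $u_k+t=s_k+O(1)$ at $t=s_k+L$.
\end{proof}

\section{Entire solutions with logarithmic decay}

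\begin{pro}\label{end}
Let $\cN_\cC(u)=\lambda e^{4u}$ for $t>0$, with $\lambda\ge0$. Suppose that $v=\liminf_{t\to\infty}m(t)/t$ is finite, and that $v\le-1$ or $\tau\le1$. Then $\nabla(u-vt)$ and its first two derivatives tend to $0$ as $t\to\infty$. In particular $\ff\to F(v)$ and $\hh\to H(v)$.
\end{pro}

\begin{proof}
For small $\epsilon>0$ the slopes $v\pm\epsilon$ are admissible. We have $m_{v-\epsilon}\to+\infty$ and $\liminf m_{v+\epsilon}=-\infty$. The two parts of Corollary \ref{prop} give
\[
|m_v(t)-m_v(s)|\le2C_0+\epsilon|t-s|\qquad\hbox{for all }s,t\ge t_\epsilon .
\]
Given any sequence $t_k\to\infty$, Corollary \ref{cone} therefore applies with $t_k^\pm=t_k\pm T_k$, provided $T_k\to\infty$ slowly enough.
\end{proof}

\begin{thm}\label{liouville}
Let $\tau>0$ and $\lambda\ge0$, and let $W$ solve $\cN_0(W)=\lambda e^{4W}$ in $\R^4$. Assume that $\int_{B_R}e^{-\theta W}$ grows at most polynomially, as happens if $W\ge-C\log(2+|x|)$. Then $W$ is a constant or a bubble.
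\end{thm}

The last step of the proof is an argument of Obata type. It goes back to Gursky \cite{Gu} and was developed by V\'etois \cite{Ve} and Case \cite{Ca}. The divergence formulas below are those of \cite{Ca}, with the Euclidean metric as the Einstein metric. The sign of the scalar curvature for $\tau\ge\frac12$ is also obtained as in \cite{Gu,Ca}. For $\tau<\frac12$ we combine the convexity found in \cite{CY} with a continuity argument in the spirit of \cite{GM2}.

\begin{proof}
The function $W$ is smooth by elliptic regularity. Let $u=W+t$ and $v=\liminf_{t\to\infty}m(t)/t$. By assumption $v>-\infty$. Since $m_2(t)\to+\infty$ as $t\to-\infty$, Corollary \ref{prop}(b) gives $v\le2$.

\medskip
{\bf Step 1.} {\it Either $W$ is constant or, with $A_R=B_{2R}\setminus B_R$ and as $R\to\infty$,}
\begin{equation}\label{H}
\fint_{A_R}e^{-W}+\int_{A_R}e^{-W}|\nabla W|^4=O(R^2),\qquad\int_{A_R}e^{-W}S^2=o(R^2).
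\end{equation}

Suppose first that $v\le-1$ or $\tau\le1$, so that Proposition \ref{end} applies. By \eqref{cons}, $\lambda e^{4u}$ is integrable, and hence $\lambda\av{e^{4u}}\to0$. Also $\hh+\frac\lambda4\av{e^{4u}}\equiv2$. Therefore $H(v)=2$ and $v=\pm1$.

If $v=1$, Corollary \ref{prop}(a) gives $m_{v'}(t)\ge m_{v'}(0)-2C_0$ for $t\ge0$ and all $v'<1$ close to $1$. Letting $v'\to1$, Lemma \ref{basic}(b) shows that $W$ is constant.

If $v=-1$, then $e^{4u}$ decays exponentially, and Lemma \ref{neck} applies to $\phi=W+2\log|x|$. It gives
\begin{equation}\label{remov}
\sup_{t\ge0}|\phi|<\infty,\qquad\int_0^\infty\av{|D\phi|^2}<\infty .
\end{equation}
Moreover $\lambda\int e^{4W}=|S^3|(F(1)-F(-1))=16\pi^2$. Since $|x|^2S=\Sigma\to0$, \eqref{H} holds.

Suppose next that $v>-1$ and $\tau>1$. Then $\fint_{A_R}e^{-\theta W}=o(R^{2\theta})$. Estimate \eqref{cacc} and the Sobolev inequality for $e^{-\theta W/4}$ give $\fint_{A_R}e^{-W}=o(R^2)$. Now test the equation with $-\eta^4e^{-W}$. With $a=\Delta W$ and $b=|\nabla W|^2$, the main term is $\kappa a^2+(2\tau-1)ab+\tau b^2$, which is positive definite for $\tau>\frac18$. So \eqref{cacc} also holds with $\theta$ replaced by $1$, and \eqref{H} follows.

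\medskip
From now on we assume \eqref{H}, and geometric quantities refer to $\hat g=e^{2W}dx^2$. Let $E=A-\frac14J\hat g$. Then $J=-e^{-2W}S$, and by \eqref{law} the equation reads
\begin{equation}\label{geo}
\kappa\Delta J=\mathcal P-2|E|^2,\qquad\mathcal P=\tfrac32J^2-\lambda .
\end{equation}

{\bf Step 2.} {\it $J\ge0$.}

If $\tau\ge\frac12$, then $-\Delta J+J^2\ge0$ by \eqref{geo}. By the covariance of the conformal Laplacian, $e^WJ=-e^{-W}S$ is superharmonic for the Euclidean metric. By \eqref{H}, the averages of its absolute value over $A_R$ tend to $0$. Hence it is non-negative.

Let $\tau<\frac12$, so that \eqref{remov} holds. Write $\hat g=e^{2\tilde w}g_0$, where $g_0$ is the round metric of $S^4$. Then $\tilde w\in L^\infty\cap W^{2,2}(S^4)$. A point has zero $W^{2,2}$-capacity, so $\tilde w$ is a weak solution on $S^4$ of
\begin{equation}\label{path}
\cN_{g_0}(w)+6=f_s,\qquad f_s=6(1-s)+s\lambda e^{4\tilde w},
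\end{equation}
for $s=1$. For $s\in[0,1]$, the function $f_s$ is bounded and positive, and it has mean $6$.

Let $P$ be the Paneitz operator. By Bochner's formula, the linearization of $\cN_{g_0}$ at $w$ has the quadratic form
\[
\Big(1-\frac\tau2\Big)\int\varphi P\varphi+\tau\int\Big(|\nabla^2\varphi|^2+\frac12(\Delta\varphi)^2\Big),
\]
computed in the metric $e^{2w}g_0$. The first integral is conformally invariant, and it is coercive modulo constants. So $\cN_{g_0}$ is strongly monotone on $W^{2,2}/\R$. Solutions of \eqref{path} are thus unique in that space, and they are Lipschitz in $s$.

Consider the set of $s$ for which \eqref{path} has a solution $w_s\in W^{4,p}$. It contains $0$, and it is open by the implicit function theorem. The functions $|\nabla w_s|^4$ are equi-integrable, which rules out blow-up sequences. So the set is closed by Lemma \ref{basic}(a). We obtain a continuous path $w_s$ from $0$ to $\tilde w$.

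Along this path $-\kappa\Delta J+\frac32J^2=2|E|^2+f_se^{-4w_s}>0$. By the strong maximum principle, $J\ge0$ implies $J>0$. Since $J=2$ for $s=0$, we get $J>0$ for $s=1$.

\medskip
{\bf Step 3.} {\it $\mathcal P\ge0$.}

We may assume $\lambda>0$. Let $J_0=\sqrt{2\lambda/3}$ and $\xi=(J_0-J)_+\in[0,J_0]$. By \eqref{geo}, $\kappa\Delta\xi\ge\frac32J_0\xi$ where $\xi>0$. Testing with $\eta^4\xi$ and using Young's inequality gives
\[
\int\eta^4\xi^2\le C\int|\nabla\eta|^4 .
\]
The right-hand side is conformally invariant, and it tends to $0$ for logarithmic cut-offs. Hence $\xi=0$.

\medskip
{\bf Step 4.} {\it $E=0$.}

Let $\psi=e^W$ and $p=|\nabla\psi|^2/(2\psi)$. Since $\psi^{-2}\hat g$ is flat, we have $\nabla^2\psi=-\psi A+p\hat g$ and $\nabla p=-A\nabla\psi$. Recall also that $\dv E=\frac34\nabla J$. With $\mathcal X=E(\nabla\psi,\nabla J)$ and $\mathcal K=J\nabla\psi\cdot\nabla J$, we obtain
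\begin{align*}
\dv(\psi J\nabla J)&=\psi|\nabla J|^2+\mathcal K+\psi J\Delta J,&\dv(p\nabla J)&=p\Delta J-\mathcal X-\tfrac14\mathcal K,\\
\dv(JE\nabla\psi)&=\mathcal X+\tfrac34\mathcal K-\psi J|E|^2,&\dv(\mathcal P\nabla\psi)&=3\mathcal K+\mathcal P(4p-\psi J).
\end{align*}
Set $\beta=2(\kappa-3)_+$ and
\[
\mathcal Y=\kappa\psi J\nabla J-(4\kappa-\beta)p\nabla J-\tfrac13(8\kappa+12-\beta)JE\nabla\psi+\mathcal P\nabla\psi .
\]
Using \eqref{geo},
\[
\dv\mathcal Y=\kappa\psi|\nabla J|^2+\frac{4\kappa-12-2\beta}3\mathcal X+\Big(8-\frac{2\beta}\kappa\Big)p|E|^2+\frac{8\kappa+6-\beta}3\psi J|E|^2+\frac\beta\kappa p\mathcal P .
\]
The last two terms are non-negative by Steps 2 and 3. The coefficient of $\mathcal X$ vanishes if $\kappa\ge3$, and otherwise its modulus is less than $\frac83$. Since $\mathcal X^2\le2p|E|^2\cdot\psi|\nabla J|^2$, in both cases
\[
\dv\mathcal Y\ge c\,\mathcal D,\qquad\mathcal D=\psi|\nabla J|^2+p|E|^2 .
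\]

We integrate against $\eta^2$, where $\eta$ is a cut-off between $B_R$ and $B_{2R}$. For the last term of $\mathcal Y$, a Euclidean integration by parts gives
\[
\int\mathcal P\nabla\psi\cdot\nabla\eta^2\,dv_{\hat g}=-\int\psi J\nabla J\cdot\nabla\eta^2\,dv_{\hat g}-\frac13\int\psi^3\mathcal P\,\Delta_{\R^4}\eta^2\,dx .
\]
The last integral tends to $0$ by \eqref{H}, because $0\le\psi^3\mathcal P\le\frac32e^{-W}S^2$. Again by \eqref{H},
\[
\int\Big(\psi J^2+\frac{p^2}\psi\Big)|\nabla\eta|^2\,dv_{\hat g}\le\frac C{R^2}\int_{A_R}e^{-W}\big(S^2+|\nabla W|_{\R^4}^4\big)\,dx\le C .
\]
The Cauchy--Schwarz inequality now yields $\int\eta^2\mathcal D\le C(\int_{A_R}\eta^2\mathcal D)^{1/2}+o(1)$. So $\mathcal D$ is integrable, and then $\mathcal D=0$.

Thus $J$ is constant, and so is $|E|$ by \eqref{geo}. If $|E|\ne0$, then $p\equiv0$ and $\hat g$ is flat, which is absurd. So $E=0$. This means that the Euclidean Hessian of $e^{-W}$ is a multiple of the identity, so that $e^{-W}=\alpha_2|x|^2+\alpha_1\cdot x+\alpha_0$. The theorem follows.
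\end{proof}

\section{Asymptotic profile of a blow-up sequence}

We first show that an isolated bubble has the expected profile. The constant $t_0$ is now that of Proposition \ref{three} with $v_0=2$, decreased so that the balls involved lie in $\Omega$.

Let $x_k$ be a standard blow-up sequence and let $v\in(-1,0)$ be admissible. The bubble has $m_v(t)\to-\infty$ as $t\to\infty$. By Corollary \ref{prop}(b) there is $L_v$ such that, for large $k$, the profile $m^k$ of $w_k$ at $x_k$ satisfies
\begin{equation}\label{down}
m^k(t_2)-m^k(t_1)\le v(t_2-t_1)+2C_0\qquad(s_k+L_v\le t_1\le t_2\le t_0).
\end{equation}

\begin{pro}\label{simple}
Let $x_k$ be a standard blow-up sequence and assume \eqref{hyp}. Let $r_k\le e^{t_0}$ and $r_k/\mu_k\to\infty$. If $|x|\Theta_k\le C$ in $B_{2r_k}(x_k)$, then
\[
w_k=\log\frac{\mu_k}{\mu_k^2+|x|^2}+O(1)\ \hbox{ in }B_{r_k}(x_k),\qquad\int_{B_{r_k}(x_k)}h_ke^{4w_k}\to16\pi^2 .
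\]
\end{pro}

\begin{proof}
The gradient bound gives $u_k=m^k+O(1)$ for $t\le\log r_k$. By \eqref{down}, $e^{4u_k}$ decays exponentially in $t-s_k$. This proves the claim on the mass.

Let $t_k-s_k\to\infty$ and $\log r_k-t_k\to\infty$. After subtracting constants, a subsequence of $u_k(t_k+\cdot)$ converges in $C^3_{loc}(\cC)$ to a solution $u$ of $\cN_\cC(u)=0$ with bounded gradient. By \eqref{cons} and \eqref{R}, its flux is $\ff\equiv-4$. Letting $v\to-1$ in \eqref{down}, its profile satisfies
\[
m_{-1}(t_2)\le m_{-1}(t_1)+2C_0\qquad(t_1\le t_2).
\]
So Proposition \ref{end} applies, and the slope $v\le-1$ of $u$ at $+\infty$ satisfies $F(v)=-4$. Hence $v=-1$.

Now apply Corollary \ref{prop}(a) with slopes $v'<-1$, and let $v'\to-1$. This gives $m_{-1}(t_2)\ge m_{-1}(t_1)-2C_0$ for $t_1\le t_2$. So $m_{-1}$ is bounded on $\R$, and \eqref{energy} with $D\to\infty$ shows that $u+t$ is constant.

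The sequence $t_k$ was arbitrary. The hypothesis of Proposition \ref{neckk} therefore holds with $T_k=\log r_k-L'$, for some fixed $L'$. That proposition gives the estimate for $s_k+L\le t\le T_k$. The convergence to the bubble and the gradient bound cover the remaining values of $t$.
\end{proof}

To exclude clusters of bubbles we need the Euclidean form of \eqref{cons}, together with its analogue for translations. Let $Z_0=\Delta w+\tau S$ and $\mathcal F=2\tau S\nabla w-\nabla Z_0$. For a vector field $X=\xi+\beta x$ with $\xi\in\R^4$ and $\beta\in\R$, put
\[
\varphi=X\cdot\nabla w+\beta,\qquad\mathcal J_X=\tfrac12\big((\Delta w)^2+\tau S^2\big)X-\varphi\mathcal F-Z_0\nabla\varphi .
\]
A direct computation gives
\begin{equation}\label{noether}
\dv\mathcal F=-\cN_0(w),\qquad\dv\mathcal J_X=\varphi\,\cN_0(w).
\end{equation}
With ${\bf n}$ the outer normal, we also have
\begin{equation}\label{match}
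\int_{\partial B_r}\mathcal F\cdot{\bf n}=2\pi^2\big(\ff(\log r)-4\big),\qquad\int_{\partial B_r}\mathcal J_x\cdot{\bf n}=2\pi^2\big(2-\hh(\log r)\big).
\end{equation}
Indeed, both sides depend only on $w$ near $\partial B_r$. We may therefore extend $w$ regularly to $B_r$ and compare \eqref{noether} with \eqref{cons}.

\begin{proof}[Proof of Theorem \ref{T1}]
{\bf Step 1.} {\it All blow-up sequences are standard.}

Choose $c_k$ so that $\zeta_k=e^{-\theta(w_k-c_k)/4}$ satisfies $\int_\Omega\zeta_k^4=1$. By \eqref{cacc}, $\zeta_k$ is bounded in $W^{1,4}_{loc}(\Omega)$. By \eqref{hyp1}, it is bounded in $L^\infty(\Omega\setminus K)$. So a subsequence of $\zeta_k^4$ converges in $L^1(\Omega)$ to some $\Phi\not\equiv0$. Proposition \ref{ucp} shows that $\Phi$ vanishes to infinite order nowhere. The claim follows from Proposition \ref{reg}(a) and Theorem \ref{liouville}.

\medskip
{\bf Step 2.} {\it Selection of the bubbles.}

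Call two blow-up sequences separated if $d(x_k^i,x_k^j)/(\mu_k^i+\mu_k^j)\to\infty$. Separated sequences carry the mass $16\pi^2$ in disjoint balls, so their number is bounded. Pass to a subsequence that has a separated family $x_k^1,\dots,x_k^N$ with $N$ maximal. Let $d_k(x)=\min\{1,\min_id(x,x_k^i)\}$. Then
\begin{equation}\label{sel}
d_k\Theta_k\hbox{ is bounded on compact subsets of }\Omega .
\end{equation}
Otherwise the selection of Section 2.4 would give a blow-up sequence with $d_k(x_k)\Theta_k(x_k)\to\infty$. It would be separated from all the others, because $d_k\Theta_k$ is bounded on $B_{R\mu_k^i}(x_k^i)$ for each $R$.

By \eqref{hyp1}, $w_k$ is bounded above on $\Omega\setminus K$. If $N=0$, then \eqref{sel} and Lemma \ref{basic}(a) give alternative (i). Assume from now on that $N\ge1$.

\medskip
{\bf Step 3.} {\it The limits of the sequences $x_k^i$ are distinct.}

Suppose not. As in the compactness theory for the Yamabe equation \cite{LZ}, we look at the closest pair. After relabelling, let $\delta_k=d(x_k^1,x_k^2)\to0$ be the least mutual distance. Dilate the normal coordinates at $x_k^1$ by $1/\delta_k$, and let $\tilde w_k=w_k+\log\delta_k$. The points $x_k^i$ that remain bounded converge to $q_1,\dots,q_n$, where $n\ge2$ and $|q_i-q_j|\ge1$.

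Proposition \ref{simple} applies to each of them with $r_k=\delta_k/4$. Together with \eqref{sel}, it shows that $\tilde w_k\to-\infty$ away from the $q_i$. After subtracting constants, $\tilde w_k\to G$ in $C^3_{loc}(\R^4\setminus\{q_1,\dots,q_n\})$, where
\[
\cN_0(G)=0,\qquad|\nabla G(y)|\le C/\min_i|y-q_i| .
\]

Now use dilated normal coordinates at $x_k^i$. By \eqref{R}, $\cN_0(\tilde w_k)=\tilde h_ke^{4\tilde w_k}+\tilde{\mathcal R}_k$, where $\int_{B_r\setminus B_{r/2}}|\tilde{\mathcal R}_k|\le C\delta_k^2r^2$ for $r\le\frac14$. Also $|\varphi|\le C/|y|$ and $4\varphi e^{4\tilde w_k}=\dv(e^{4\tilde w_k}X)$. So \eqref{noether} gives
\[
\int_{\partial B_{1/4}}\mathcal J_X\cdot{\bf n}=\frac14\int_{\partial B_{1/4}}\tilde h_ke^{4\tilde w_k}X\cdot{\bf n}-\frac14\int_{B_{1/4}}e^{4\tilde w_k}X\cdot\nabla\tilde h_k+O(\delta_k^2).
\]
This tends to $0$, because $|\nabla\tilde h_k|\le C\delta_k$. In the same way, the flux of $\mathcal F$ through $\partial B_{1/4}$ tends to $-16\pi^2$.

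The changes between these coordinate systems converge to Euclidean isometries, which preserve the class of vector fields $X$. Hence, for the function $G$, the fluxes of $\mathcal J_X$ and $\mathcal F$ around each $q_i$ are $0$ and $-16\pi^2$. By \eqref{noether} and \eqref{match}, on large spheres $G$ has
\[
\hh=2,\qquad\ff=4-8n .
\]
By \eqref{down}, the slope $v$ of $G+t$ at infinity is at most $-1$. Proposition \ref{end} gives $H(v)=2$ and $F(v)=4-8n$. So $v=-1$ and $n=1$, a contradiction.

\medskip
{\bf Step 4.} {\it Conclusion.}

By Step 3 and \eqref{sel}, Proposition \ref{simple} applies at each $x_k^i$ with a fixed radius. The set $\Omega\setminus\{p_1,\dots,p_N\}$ is connected, and $\nabla w_k$ is locally bounded there. So $w_k=\log\mu_k^i+O(1)$ on its compact subsets, for every $i$. The numbers $\mu_k^i$ are therefore all comparable to $e^{-\sup_\Omega w_k}$, and (ii) follows.
\end{proof}

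\section{Existence of critical metrics}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $\rho=\int_MU_g$. By \cite{CY} we may assume that $16\pi^2\ell<\rho<16\pi^2(\ell+1)$ for an integer $\ell\ge1$. Like \cite{EM}, we use the min-max scheme of Djadli and Malchiodi \cite{DM}. We check that the estimates it requires hold for all $\tau>0$.

Let $M_\ell$ be the space of probability measures on $M$ supported in at most $\ell$ points, with the distance dual to $C^1(M)$. We need three facts from \cite{DM}.
\begin{itemize}
\item $M_\ell$ is not contractible.
\item The probability densities near $M_\ell$ admit a continuous projection $\Pi$ onto $M_\ell$, with $\Pi(f)\to\sigma$ as $f\to\sigma\in M_\ell$.
\item A density at distance at least $\epsilon$ from $M_\ell$ gives mass at least $\delta(\epsilon)$ to each of $\ell+1$ balls whose mutual distances are at least $\delta(\epsilon)$.
\end{itemize}
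For $s$ near $1$ and $w\in W^{2,2}(M)$ with zero mean, let
\[
I_s(w)=\mathcal E(w)+s\int U_gw-\frac{s\rho}4\log\int e^{4w},\qquad\mathcal E(w)=\frac12\int(\Delta w)^2+\tau S^2+B(\nabla w,\nabla w).
\]
Since $|\nabla w|^4\le2S^2+2(\Delta w)^2$, for every $\epsilon>0$ we have
\begin{equation}\label{coer}
\int(\Delta w)^2\le(2+\epsilon)\mathcal E(w)+C_\epsilon,\qquad\|w\|_{W^{1,2}}^2\le\epsilon\,\mathcal E(w)+C_\epsilon .
\end{equation}

The Adams--Fontana inequality \cite{Fo} reads $\log\int e^{4(w-\bar w)}\le\frac1{8\pi^2}\int(\Delta w)^2+C$. Suppose that $e^{4w}/\int e^{4w}$ is not close to $M_\ell$. Apply the inequality to $\chi_iw$, where the $\chi_i$ are cut-offs with disjoint supports around the $\ell+1$ balls, and add the results. With \eqref{coer} we get
\[
\log\int e^{4w}\le\frac{1+\epsilon}{4\pi^2(\ell+1)}\mathcal E(w)+C,
\]
so that $I_s(w)\ge-C$. Hence $\Psi(w)=\Pi(e^{4w}/\int e^{4w})$ is defined on $\{I_s\le-L\}$ for large $L$.

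Let $\tilde d$ be a smooth truncation of the distance below the injectivity radius. Put
\[
U_y=\frac\mu{\mu^2+\tilde d(\cdot,y)^2},\qquad\varphi_\sigma=\log\int U_y\,d\sigma(y)\quad(\sigma\in M_\ell).
\]
Then $|\Delta U_y|\le C(U_y^3+U_y)$, $\int U_y^4\le C$ and $\int|\nabla\log U_y|^4=32\pi^2|\log\mu|+O(1)$. Since $S=\Delta e^{\varphi_\sigma}/e^{\varphi_\sigma}$, it follows that
\[
\int S^2\le C,\qquad\int|\nabla\varphi_\sigma|^4\le32\pi^2\ell|\log\mu|+C .
\]
Moreover $\varphi_\sigma-\log\mu$ is bounded in $L^1$, and $\int e^{4\varphi_\sigma}\ge c$. Therefore, uniformly in $\sigma$,
\[
I_s(\varphi_\sigma-\bar\varphi_\sigma)\le\big(16\pi^2\ell(1+\epsilon)-s\rho\big)|\log\mu|+C_\epsilon\to-\infty\qquad(\mu\to0).
\]
For $1\le p\le4$, the normalized densities $(\int U_y^p\,d\sigma)^{4/p}$ are uniformly close to $M_\ell$ when $\mu$ is small. For $p=4$ they converge to $\sigma$ as $\mu\to0$. So $\sigma\mapsto\Psi(\varphi_\sigma-\bar\varphi_\sigma)$ is homotopic to the identity.

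Consequently $\max I_s\ge-L$ on every continuous extension of $\sigma\mapsto\varphi_\sigma-\bar\varphi_\sigma$ to the cone over $M_\ell$. On $M_\ell$ itself, $I_s\le-2L$ for small $\mu$. The functional $I_s/s$ depends on $s$ only through $\mathcal E/s$, and $\mathcal E$ is coercive. So Struwe's monotonicity argument \cite{St} gives a bounded Palais--Smale sequence for almost every $s$.

Along a subsequence, $\Delta w$ converges weakly in $L^2$, $\nabla w$ converges strongly in $L^3$, and $e^{4w}$ converges strongly in $L^2$. The weak limit is therefore a critical point of $I_s$, and it is smooth by \cite{UV}. After adding constants, we obtain $s_j\to1$ and solutions of
\[
\cN_g(w_j)+s_jU_g=s_j\rho\,e^{4w_j},\qquad\int_Me^{4w_j}=1 .
\]
Alternative (ii) of Theorem \ref{T1} would give $\rho=16\pi^2N$. So (i) holds, and a subsequence of $w_j$ converges to a solution with $s=1$.
\end{proof}

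\section{An optimal $\sup+\inf$ inequality}

\begin{proof}[Proof of Theorem \ref{T3}]
Suppose that $\max_Kw_k+\inf_\Omega w_k\to+\infty$ for a sequence of solutions. Then $\max_Kw_k\to+\infty$. Starting from the maximum points, the selection of Section 2.4 gives a blow-up sequence $x_k$, with limit in $K$, such that
\[
s_k\le-\max_Kw_k+C,\qquad w_k(x_k)\le-s_k+C .
\]
Let $\hat m_k(t)=m^k(t)+t$, where $m^k$ is the profile of $w_k$ at $x_k$. We have
\[
\hat m_k(s_k)=w_k(x_k)+2s_k+O(1)\le-\max_Kw_k+C,\qquad\hat m_k(t)\ge\inf_\Omega w_k+2t-C .
\]
Hence
\begin{equation}\label{contra}
\hat m_k(t)-\hat m_k(s_k)\to+\infty\qquad\hbox{for every fixed }t\le t_0 .
\end{equation}

By \eqref{min} with $v=-1$, we get $\hat m_k\ge\hat m_k(s_k)-C_0$ on $[s_k,t_0]$. The limit $W$ thus satisfies the hypothesis of Theorem \ref{liouville}. So the blow-up sequence is standard, and $\hat m_k(s_k)=s_k+O(1)$.

Fix a large number $\Gamma$, and let $T_k$ be the first $t>s_k$ at which $\hat m_k(t)=s_k+\Gamma$. By \eqref{contra}, $T_k$ exists and $T_k\to-\infty$. By the convergence to the bubble, $T_k-s_k\to\infty$.

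Let $t_k\in[s_k,T_k]$ with $t_k-s_k\to\infty$. Then $\hat m_k(t_k)\le s_k+\Gamma$, so Corollary \ref{cone} applies with $v=-1$, $t_k^-=s_k$ and $t_k^+=t_0$. It gives $\nabla(u_k+t)\to0$ in $C^2([t_k-1,t_k+1]\times S^3)$. Since $t_k$ was arbitrary, for large $k$
\[
\|\nabla(u_k+t)\|_{C^2}\le\epsilon_0\quad\hbox{on }[s_k+L,T_k+1]\times S^3 .
\]
Proposition \ref{neckk} now yields $\hat m_k(T_k)\le s_k+C$, with $C$ independent of $\Gamma$. This is a contradiction for $\Gamma>C$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ARS} Adimurthi, F.~Robert, M.~Struwe, \emph{Concentration phenomena for Liouville's equation in dimension four}, J. Eur. Math. Soc. 8 (2006), 171--180.

\bibitem{Ar} N.~Aronszajn, \emph{A unique continuation theorem for solutions of elliptic partial differential equations or inequalities of second order}, J. Math. Pures Appl. 36 (1957), 235--249.

\bibitem{BO} T.~Branson, B.~{\O}rsted, \emph{Explicit functional determinants in four dimensions}, Proc. Amer. Math. Soc. 113 (1991), 669--682.

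\bibitem{BLS} H.~Brezis, Y.Y.~Li, I.~Shafrir, \emph{A $\sup+\inf$ inequality for some nonlinear elliptic equations involving exponential nonlinearities}, J. Funct. Anal. 115 (1993), 344--358.

\bibitem{BM} H.~Brezis, F.~Merle, \emph{Uniform estimates and blow-up behavior for solutions of $-\Delta u=V(x)e^u$ in two dimensions}, Comm. Partial Differential Equations 16 (1991), 1223--1253.

\bibitem{Ca} J.S.~Case, \emph{The Obata--V\'etois argument and its applications}, J. Reine Angew. Math. (2024), arXiv:2309.12431.

\bibitem{CY} S.-Y.A.~Chang, P.C.~Yang, \emph{Extremal metrics of zeta function determinants on 4-manifolds}, Ann. of Math. 142 (1995), 171--212.

\bibitem{CL} C.-C.~Chen, C.-S.~Lin, \emph{A sharp $\sup+\inf$ inequality for a nonlinear elliptic equation in $\R^2$}, Comm. Anal. Geom. 6 (1998), 1--19.

\bibitem{DM} Z.~Djadli, A.~Malchiodi, \emph{Existence of conformal metrics with constant $Q$-curvature}, Ann. of Math. 168 (2008), 813--858.

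\bibitem{DR} O.~Druet, F.~Robert, \emph{Bubbling phenomena for fourth-order four-dimensional PDEs with exponential growth}, Proc. Amer. Math. Soc. 134 (2006), 897--908.

\bibitem{EL} P.~Esposito, M.~Lucia, \emph{Blow-up profile decomposition and optimal Harnack inequalities for the $n$-Liouville equation}, arXiv:2611.18941.

\bibitem{EM} P.~Esposito, A.~Malchiodi, \emph{Critical metrics for log-determinant functionals in conformal geometry}, J. Differential Geom. (2024), arXiv:1906.08188.

\bibitem{Fo} L.~Fontana, \emph{Sharp borderline Sobolev inequalities on compact Riemannian manifolds}, Comment. Math. Helv. 68 (1993), 415--454.

\bibitem{Gu} M.J.~Gursky, \emph{Uniqueness of the functional determinant}, Comm. Math. Phys. 189 (1997), 655--665.

\bibitem{GM1} M.J.~Gursky, A.~Malchiodi, \emph{Non-uniqueness results for critical metrics of regularized determinants in four dimensions}, Comm. Math. Phys. 315 (2012), 1--37.

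\bibitem{GM2} M.J.~Gursky, A.~Malchiodi, \emph{A strong maximum principle for the Paneitz operator and a non-local flow for the $Q$-curvature}, J. Eur. Math. Soc. 17 (2015), 2137--2173.

\bibitem{Li} Y.Y.~Li, \emph{Harnack type inequality: the method of moving planes}, Comm. Math. Phys. 200 (1999), 421--444.

\bibitem{LS} Y.Y.~Li, I.~Shafrir, \emph{Blow-up analysis for solutions of $-\Delta u=Ve^u$ in dimension two}, Indiana Univ. Math. J. 43 (1994), 1255--1270.

\bibitem{LZ} Y.Y.~Li, M.~Zhu, \emph{Yamabe type equations on three dimensional Riemannian manifolds}, Commun. Contemp. Math. 1 (1999), 1--50.

\bibitem{Ma} A.~Malchiodi, \emph{Compactness of solutions to some geometric fourth-order equations}, J. Reine Angew. Math. 594 (2006), 137--174.

\bibitem{Sh} I.~Shafrir, \emph{A $\sup+\inf$ inequality for the equation $-\Delta u=Ve^u$}, C. R. Acad. Sci. Paris S\'er. I Math. 315 (1992), 159--164.

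\bibitem{St} M.~Struwe, \emph{The existence of surfaces of constant mean curvature with free boundaries}, Acta Math. 160 (1988), 19--64.

\bibitem{UV} K.~Uhlenbeck, J.~Viaclovsky, \emph{Regularity of weak solutions to critical exponent variational equations}, Math. Res. Lett. 7 (2000), 651--656.

\bibitem{Ve} J.~V\'etois, \emph{Uniqueness of conformal metrics with constant $Q$-curvature on closed Einstein manifolds}, Potential Anal., arXiv:2210.07444.

\bibitem{WZ} G.~Weinstein, L.~Zhang, \emph{The profile of bubbling solutions of a class of fourth order geometric equations on 4-manifolds}, J. Funct. Anal. 257 (2009), 3895--3929.

\end{thebibliography}

\end{document}
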